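\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\lv}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Car}{\mathcal C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

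\title[Baby Wakimoto modules]{Irreducibility of baby Wakimoto modules at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be the Lie algebra of a simple algebraic group in characteristic $p$ larger than the Coxeter number, and let $\check\g$ be its Langlands dual.
A baby Wakimoto module of critical level for $\wh\g$ determines a $p$-character $\eta\in\g((t))$ and a Miura oper with $p$-curvature $\check\eta\in\check\g((t))$.
The centralizers of the semisimple parts of $\eta$ and $\check\eta$ are dual Levi subalgebras.
In this paper, we prove that the module is irreducible if and only if, on each simple factor of these subalgebras, the nilpotent part of $\eta$ or that of $\check\eta$ is regular.
In particular, the baby Wakimoto module of highest weight $\lambda$ is irreducible exactly when $\langle\lambda+\rho,\al^\vee\rangle\notin\mathbb F_p^\times$ for all roots $\al$.
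This extends Mathieu's character formula from $\lambda=-\rho$ to all such weights.
\end{abstract}

\keywords{Modular vertex algebras, baby Wakimoto modules, critical level, $p$-curvature}
\subjclass[2020]{17B67, 17B69, 17B50}

\maketitle

\section{Introduction}

Wakimoto modules realize an affine Lie algebra $\wh\g$ by free fields.
They were found by Wakimoto \cite{Wak} for $\mathfrak{sl}_2$ and by Feigin and Frenkel \cite{FF} in general.
At the critical level they depend on a Laurent series $\chi\in\h^*((t))$, which may be read as a Miura oper for the Langlands dual Lie algebra $\check\g$.
Over the complex numbers, their irreducibility for generic highest weights gives the Kac--Kazhdan character formula (see \cite{Fr}), and Adamovi\'c \cite{Ad} determined all the irreducible ones for $\mathfrak{sl}_2$.

In characteristic $p$, Mathieu \cite{Ma} proved that the irreducible module of highest weight $-\wh\rho$ has character
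\begin{align}\label{eq:mathieu}
 e^{-\wh\rho}\prod_{\al\in\wh\Phi^+_{\rm re}}\frac{1-e^{-p\al}}{1-e^{-\al}}.
\end{align}
Arakawa and Wang \cite{AW} then studied the $p$-centers of affine and free field vertex algebras.
They introduced \emph{baby Wakimoto modules}, the quotients of Wakimoto modules on which the $p$-center acts by scalars, and interpreted \eqref{eq:mathieu} as the irreducibility of one of them.
The center of the modular affine vertex algebra has since been studied by Arakawa, Topley and Villarreal \cite{ATV} and by Dhillon and Losev \cite{DL}.
The question of which baby Wakimoto modules are irreducible has remained open.
We know of no case in the literature other than Mathieu's weight and the very general weights that specialize to it.

We answer this question at the critical level, for all $p$-characters and all $\chi$, when $p$ exceeds the Coxeter number.
The answer (Theorem \ref{thm:main}) is symmetric under Langlands duality.
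The module has a $p$-character $\eta\in\g((t))$, and the connection $\partial+\sum_i\check f_i-\chi$ has a $p$-curvature $\check\eta\in\check\g((t))$.
The semisimple parts of these elements have dual centralizers.
The module is irreducible if and only if, on every simple factor of these centralizers, at least one of the two nilpotent parts is regular.
The condition on $\eta$ parallels the theorems of Kac--Weisfeiler \cite{KW} and Friedlander--Parshall \cite{FP} for $\g$ itself.
The condition on $\check\eta$ accounts for Mathieu's module, for which $\eta=0$ and $\check\eta$ is regular nilpotent.

Two difficulties arise.
A general baby Wakimoto module has no grading, so characters and contravariant forms are not available.
Moreover, $\check\eta$ is a differential polynomial of high order in $\chi$, and it does not appear in the formulas for the action.
We handle both by working with vertex algebras over the field of Laurent series.
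Our main tool is the substitution
\begin{align}\label{eq:intro}
 \beta(z)\mapsto\beta(z),\qquad \gamma(z)\mapsto\gamma(z)+a(z)\beta(z)^{p-1},
\end{align}
which comes from the $p$-th power of the current $\beta(z)$ divided by $p$.
It is compatible with the action of $\wh\g$ when $a$ solves a Riccati equation, and it changes the value of $\gamma^p$ through the Cartier operator.
Depending on $\check\eta$, it produces either a non-scalar endomorphism of the module or an isomorphism with a baby Wakimoto module for a neighbouring Borel subalgebra.
In the second case we continue to an opposite parabolic subalgebra, and compare two semi-infinite descriptions of the module in the manner of Feigin and Stoyanovsky \cite{FS}.

The paper is arranged as follows.
In Section \ref{sec:baby}, we recall baby Wakimoto modules and state the main theorem.
In Section \ref{sec:twist}, we use \eqref{eq:intro} to compute their twists by the loop group.
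In Section \ref{sec:proof}, we prove the theorem.
In Section \ref{sec:hw}, we specialize it to highest weight modules.

We fix an uncountable algebraically closed field $\kk$ of characteristic $p$.
Uncountability is needed only for Schur's lemma in Section \ref{subsec:red}.
The group $G$ is simple of adjoint type over $\kk$, and $p$ is larger than its Coxeter number.
We write $T$, $B^-$, $N$, $N^-$ for the usual subgroups, $\Phi\supset\Phi^+\supset\{\al_i\}_{i\in I}$ for the roots, and $e_\al,f_\al,h_\al$ for Chevalley elements, with $e_i=e_{\al_i}$ and so on.
The Killing form $(\cdot|\cdot)$ is nondegenerate, and we use it to identify $\g^*$ with $\g$.

\section{Baby Wakimoto modules}\label{sec:baby}

This section collects the facts on free fields that we need, attaches $\eta$ and $\check\eta$ to a baby Wakimoto module, and states the irreducibility criterion.

\subsection{Vertex algebras over Laurent series}

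Let $K=\kk((t))$, with Hasse derivatives $\partial^{(j)}$, and write $a'=\partial a$.
Since $\ker\partial=K^p$, the equation $\Car(a)^p=\partial^{(p-1)}a$ defines an additive map $\Car:K\to K$, the Cartier operator.
It satisfies $\Car(v^pa)=v\,\Car(a)$.
As operators on $K$ we have (see \cite{Ka})
\begin{align}\label{eq:katz}
 (\partial+a)^p=a^p-\partial^{(p-1)}a=(a-\Car(a))^p,
\end{align}
and this vanishes if and only if $a=\tau'/\tau$ for some $\tau\in K^\times$.
Set $H(a)=(\partial+a)^{p-1}1$. Then
\begin{align}\label{eq:H}
 H(\tau'/\tau)=-\Car(\tau)^p/\tau.
\end{align}

The field $K$ is a commutative vertex algebra with $Y(a,z)=a(t+z)$.
For a vertex algebra $A$ over $\kk$, all modes of $A\ot K$ are $K$-linear.
Homomorphisms and derivations of such vertex algebras are understood to be $K$-linear.
An $A$-module becomes an $A\ot K$-module through $Y(X\ot a,z)=a(z)Y(X,z)$; these are the type zero modules of Li \cite{Li}.
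Every statement of Sections \ref{sec:baby} and \ref{sec:twist} that does not involve modules remains valid, with the same proof, over a finite separable extension of $K$, except that Theorem \ref{thm:main} is asserted only over $K$.

For $S\subset\Phi^+$, let $M_S$ be the vertex algebra generated by the fields
\begin{align*}
 \beta_\al(z)=\sum_{j}\beta_{\al,j}z^{-j-1},\quad \gamma_\al(z)=\sum_j\gamma_{\al,j}z^{-j}\quad(\al\in S),
\end{align*}
whose only nonzero brackets are $[\beta_{\al,j},\gamma_{\al,-j}]=1$.
As a space it is the polynomial ring in the $\beta_{\al,j}$ with $j<0$ and the $\gamma_{\al,j}$ with $j\le 0$.
Juxtaposition of vectors means the product in this ring, and $\beta_\al=\beta_{\al,-1}$, $\gamma_\al=\gamma_{\al,0}$ have conformal weights $1$ and $0$.
The remaining modes act, up to sign, as partial derivatives.
Hence the center of $M_S$ consists of the polynomials in the $p$-th powers of the variables.
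Let $F_S$ be the quotient of $M_S$ by these $p$-th powers.
Its conformal weight spaces are finite-dimensional.

\begin{lem}\label{lem:SvN}
The $F_S$-module $F_S$ is irreducible, its endomorphisms are scalars, and every $F_S$-module is a direct sum of copies of it.
\end{lem}

\begin{proof}
Partial derivatives take any nonzero vector of $F_S$ to a nonzero multiple of $\vac$, and their joint kernel is $\kk\vac$. This gives the first two assertions.
On any module, each pair $\beta_{\al,j},\gamma_{\al,-j}$ generates a $p\times p$ matrix algebra.
A given vector is killed by all but finitely many annihilation operators.
Using the finitely many corresponding matrix algebras, we see that it lies in the submodule generated by vacuum vectors.
\end{proof}

For $c,b\in K^S$, let $\M(c,b)$ be the quotient of $M_S\ot K$ by the ideal generated by the $\gamma_\al^p-c_\al^p$ and $\beta_\al^p-b_\al^p$.
The assignment $\gamma_\al\mapsto\gamma_\al+c_\al$, $\beta_\al\mapsto\beta_\al+b_\al$ defines an isomorphism
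\begin{align}\label{eq:shift}
 \M(c,b)\cong F_S\ot K.
\end{align}
So $\M(c,b)$ is simple with center $K$, and it acts faithfully on $F_S$.

\begin{lem}\label{lem:implement}
\begin{enumerate}
\item A surjective homomorphism $M_S\ot K\to\M(c,b)$ induces an isomorphism $\M(\wt c,\wt b)\to\M(c,b)$ for a unique pair $(\wt c,\wt b)$.
\item Every isomorphism $\M(\wt c,\wt b)\to\M(c,b)$ is conjugation by a linear automorphism of $F_S$, which is unique up to a scalar.
\item For every derivation $D$ of $\M(c,b)$ there is a linear operator $E$ on $F_S$ with $[E,Y(X,z)]=Y(DX,z)$ for all $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The images of $\gamma_\al^p$ and $\beta_\al^p$ in (1) are central and are killed by $\partial$, so they lie in $K^p$. The induced map is injective by simplicity.
For (2), apply Lemma \ref{lem:SvN} to the pullback of $F_S$.
For (3), pull back $F_S\ot\kk[\epsilon]/(\epsilon^2)$ along $1+\epsilon D$.
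This extension of $F_S$ by itself splits by Lemma \ref{lem:SvN}, and a splitting has the form $1+\epsilon E$.
\end{proof}

\subsection{Free field realizations}

For $J\subset I$, let $L_J$ be the standard Levi subgroup, with Lie algebra $\lv_J$ and roots $\Phi_J$.
Let $U_J\subset N$ be the unipotent radical of the corresponding parabolic subgroup, with Lie algebra $\uu_J$.
We write $M^J$, $F^J$ for $M_S$, $F_S$ with $S=\Phi^+\setminus\Phi_J$, and $M=M^\emptyset$, $F=F^\emptyset$.
The $\gamma_\al$ are viewed as exponential coordinates on $U_J$.

Let $V(\lv_J)$ be the universal affine vertex algebra of $\lv_J$ at its critical level $\kappa_c$, which is $-\frac12$ times the Killing form of $\lv_J$.
An element $g\in L_J(K)$ defines an automorphism
\begin{align*}
 \Ad_g:\ x\mapsto gxg^{-1}+\kappa_c(g^{-1}g',x)\qquad(x\in\lv_J)
\end{align*}
of $V(\lv_J)\ot K$.
It also defines an automorphism $\sigma_g$ of $M^J\ot K$, under which the $\beta_\al$ transform like the $e_\al\in\uu_J$ and the $\gamma_\al$ transform contragrediently.

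For $x\in\g$ and $u\in U_J$, let $\ell_x(u)$ be the $\lv_J$-component of $uxu^{-1}$.
Let $v_x=\sum_\al v_x^\al\,\partial/\partial\gamma_\al$ be the vector field whose value at $u$ is the right translate of the $\uu_J$-component of $uxu^{-1}$.
These vector fields describe the action of $\g$ on the big cell of the partial flag variety.

\begin{thm}\label{thm:FF}
There is a homomorphism $\omega^J:V(\g)\to M^J\ot V(\lv_J)$, preserving $T$-weights and conformal weights, of the form
\begin{align}\label{eq:omega}
 \omega^J(x)=\sum_\al v_x^\al(\gamma)\beta_\al+\ell_x(\gamma)+\sum_\al\theta_x^\al(\gamma)\gamma_\al'\qquad(x\in\g),
\end{align}
where the polynomials $\theta_x^\al$ vanish for $x\in\lv_J+\uu_J$. Moreover:
\begin{enumerate}
\item $\omega^J\circ\Ad_g=(\sigma_g\ot\Ad_g)\circ\omega^J$ for $g\in L_J(K)$.
\item The change of coordinates $N=(N\cap L_J)\,U_J$ extends to an isomorphism $M\cong M^J\ot M_{\Phi_J^+}$ that identifies $\omega^\emptyset$ with $(1\ot\omega_J)\circ\omega^J$. Here $\omega_J$ is the map $\omega^\emptyset$ for $\lv_J$.
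\end{enumerate}
\end{thm}

\begin{proof}
In characteristic zero, the existence of $\omega^J$ is the theorem of Feigin and Frenkel \cite{FF}, \cite[Theorems 6.1.6 and 6.3.1]{Fr}. For $J=\emptyset$ its reduction modulo $p$ is treated in \cite{AW}.
In general, $v_x$ and $\ell_x$ are defined over $\Z_{(p)}$ because $p$ exceeds the Coxeter number.
For $e_\al\in\uu_J$, the relation $\omega^J(e_\al)_{(1)}\omega^J(x)=\kappa_c(e_\al,x)$ expresses $\sum_\delta v_{e_\al}^\delta\theta_x^\delta$ in terms of the vector fields.
The matrix $(v_{e_\al}^\delta)$ is unitriangular with respect to height.
So the $\theta_x^\al$ are uniquely determined and are defined over $\Z_{(p)}$.

The automorphisms in (1) are given by the action of the point $g(t+z)$ of the arc group of $L_J$.
The map $\omega^J$ is $\lv_J[[z]]$-linear, so it is equivariant for this group in characteristic zero, and hence over $\Z_{(p)}$.

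In (2), each side is the algebra of chiral differential operators on $N$, generated by the functions on $N$ and the currents of $\n$.
This gives the isomorphism, which is defined over $\Z_{(p)}$ by unitriangularity.
Both homomorphisms have the form \eqref{eq:omega} with the same $v_x$ and $\ell_x$, so they coincide.
\end{proof}

\begin{de}
A \emph{datum} is a triple $(c,b,\chi)$ with $c,b\in K^{\Phi^+}$ and $\chi\in\h^*(K)$.
Composing $\omega^\emptyset$ with $h\mapsto\chi(h)$ for $h\in\h$ gives
\begin{align*}
 \omega_\chi:V(\g)\ot K\longrightarrow\M(c,b).
\end{align*}
The resulting $\wh\g$-module $F$ is the \emph{baby Wakimoto module} $W(c,b,\chi)$.
We call the datum \emph{full} if $\omega_\chi$ is surjective.
\end{de}

The quotients of the Wakimoto module $M\ot\kk_\chi$ by characters of the $p$-center, as in \cite{AW}, are the modules with $c_\al,b_\al\in\kk[[t]]$.
We will see in Proposition \ref{prop:twist} that one can always arrange $c=0$.
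In that case we write $(b,\chi)$ and $W(b,\chi)$, and we put $b_i=b_{\al_i}$, $\chi_i=\chi(h_i)$.
All these notions apply to $\lv_J$ in place of $\g$.

\subsection{The $p$-character and the $p$-curvature}

For $x\in\g$, the vector
\begin{align*}
 \iota(x)=x_{(-1)}^p\vac-(x^{[p]})_{(-p)}\vac
\end{align*}
is central in $V(\g)$ and is killed by $\partial$, and the map $\iota$ is $p$-semilinear \cite{AW}.
We extend it $p$-semilinearly to $\g(K)$. Then
\begin{align}\label{eq:iota}
 \Ad_g\iota(x)=\iota(gxg^{-1})\qquad\text{for }g\in G(K).
\end{align}
Indeed, $G(K)$ is generated by $G(\kk)$ and $T(K)$.
For $g\in T(K)$, the scalar $\kappa_c(g^{-1}g',h_i)$ is a logarithmic derivative, so \eqref{eq:katz} applies.

Define $\psi\in\h^*(K)$ by $\psi(h_i)=\psi_i=\chi_i-\Car(\chi_i)$.
The next lemma is a form of the compatibility of $p$-centers proved in \cite{AW}.

\begin{lem}\label{lem:eta}
For each datum there is $\eta\in\g(K)$ with $\omega_\chi(\iota(x))=(\eta|x)^p$ for all $x$.
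If $c=0$, then
\begin{align*}
 (\eta|f_\al)=0,\qquad(\eta|h_i)=\psi_i,\qquad(\eta|e_\al)=b_\al.
\end{align*}
\end{lem}

\begin{proof}
The vector $\omega^\emptyset(\iota(x))$ commutes with the currents of $\n$.
It commutes with the $\gamma_\al$ because $v_x^p=v_{x^{[p]}}$.
So it is central in $M\ot V(\h)$, and its image in $\M(c,b)$ lies in $K^p$.

This vector has $T$-weight $p$ times that of $x$, and conformal weight $p$.
If $c=0$, only the monomials free of $\gamma$-variables survive.
There are none for $x=f_\al$. For $x=e_\al$ there is only $\beta_\al^p$, with coefficient $1$.
For $x=h_i$ there remains the vector $\iota(h_i)\in V(\h)$, which maps to $\psi_i^p$.
\end{proof}

The proof applies equally in the coordinates of Theorem \ref{thm:FF}(2).
So when $c=0$, the parameters $b_\al$ are the same in both coordinate systems.

Let $\check\g$ be the dual Lie algebra, with Cartan subalgebra $\h^*$ and generators $\check e_i,\check f_i$. Put
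\begin{align*}
 \nabla_\chi=\partial+\sum_{i\in I}\check f_i-\chi,\qquad \check\eta=\nabla_\chi^{\,p}\in\check\bb^-(K).
\end{align*}
By Jacobson's formula, the Cartan component of $\check\eta$ takes the value $-\psi(h_\al)^p$ on $h_\al$, and the coefficient of $\check f_i$ in $\check\eta$ is $H(\chi_i)$.

Assume $c=0$, and set $\Phi_\psi=\{\al\in\Phi\mid\psi(h_\al)=0\}$.
By induction on height, $\eta$ is $N^-(K)$-conjugate to a \emph{normal form} $\psi+\nu$ with $\nu\in\sum_{\al\in\Phi_\psi^+}Kf_\al$.
In the same way $\check\eta$ has a normal form, whose nilpotent part $\check\nu$ is supported on $\Phi_\psi^\vee$.

\begin{de}
Let $\Sigma$ be an irreducible component of $\Phi_\psi$.
We say that $\eta$ (resp.\ $\check\eta$) is \emph{regular on $\Sigma$} if the component of $\nu$ (resp.\ $\check\nu$) in the simple Lie algebra with roots $\Sigma$ (resp.\ $\Sigma^\vee$) is regular nilpotent.
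This means that its coefficients at all simple roots of that algebra are nonzero.
\end{de}

\begin{rem}\label{rem:regular}
Since $p$ is good and is not a torsion prime, the centralizer of $\psi$ is a connected Levi subgroup \cite{St}.
So the definition does not depend on the normal form.
More generally, let $w$ be in the Weyl group and let $\wt\eta\in\bb^-(K)$ be a conjugate of $\eta$ with Cartan component $w\psi$.
Then $\wt\eta$ is regular on $w\Sigma$ if and only if $\eta$ is regular on $\Sigma$. The same holds for $\check\eta$.

If $\psi_i=0$, passing to normal forms changes neither $b_i$ nor the coefficient $H(\chi_i)$.
So if $\Sigma=\Phi_J$, regularity of $\eta$ on $\Sigma$ means that $b_i\ne0$ for all $i\in J$, and regularity of $\check\eta$ means that $H(\chi_i)\ne0$ for all $i\in J$.
\end{rem}

We can now state our main result.

\begin{thm}\label{thm:main}
For $b\in K^{\Phi^+}$ and $\chi\in\h^*(K)$, the following are equivalent.
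\begin{enumerate}
\item[(a)] The $\wh\g$-module $W(b,\chi)$ is irreducible.
\item[(b)] The datum $(b,\chi)$ is full.
\item[(c)] On each irreducible component of $\Phi_\psi$, at least one of $\eta$ and $\check\eta$ is regular.
\end{enumerate}
\end{thm}

\section{Twisting by the loop group}\label{sec:twist}

We now determine how data change under the automorphisms $\Ad_g$, first in semisimple rank one and then in general.

\begin{de}
Let $g\in G(K)$. A datum $(\wt c,\wt b,\wt\chi)$ is a \emph{$g$-twist} of $(c,b,\chi)$ if there is an isomorphism $\varphi:\M(\wt c,\wt b)\to\M(c,b)$ with
$\varphi\circ\omega_{\wt\chi}=\omega_\chi\circ\Ad_g$.
\end{de}

A $g_2$-twist of a $g_1$-twist is a $g_1g_2$-twist.
Twisting preserves fullness, and by \eqref{eq:iota} it replaces $\eta$ with $g^{-1}\eta g$.
The operator that implements $\varphi$ matches the submodules of the two baby Wakimoto modules, so twisting also preserves irreducibility.

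\subsection{Semisimple rank one}

Fix $i\in I$, and consider data for $L=L_{\{i\}}$.
We drop the index from $e_i,f_i,h_i$ and from the free fields.
The center $\ker\al_i$ of $\lv_{\{i\}}$ acts through $\chi$, and
\begin{align}\label{eq:sl2}
 \omega_\chi(e)=\beta,\quad\omega_\chi(h)=-2\gamma\beta+\chi_i,\quad
 \omega_\chi(f)=-\gamma^2\beta-2\gamma'+\chi_i\gamma.
\end{align}

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item For $a\in K$, the map $\beta\mapsto\beta$, $\gamma\mapsto\gamma+a$ makes $(c+a,b,\chi)$ an $\exp(ae)$-twist of $(c,b,\chi)$.
\item For $g\in(B^-\cap L)(K)$, the datum $(0,b,\chi)$ has a $g$-twist of the form $(0,\wt b,\chi)$.
\item If $b\ne0$, then $(c,b,\chi)$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is read off from \eqref{eq:sl2}.
For (2), the case $g\in T(K)$ is Theorem \ref{thm:FF}(1), so it is enough to take $g=\exp(f)$.
In characteristic zero and for a formal variable $s$, the automorphism $\exp(sf_{(0)})$ acts on the currents by $\Ad_{\exp(sf)}$ and sends
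\begin{align*}
 \gamma\mapsto\gamma(1+s\gamma)^{-1},\qquad\beta\mapsto\omega_\chi(e-sh-s^2f).
\end{align*}
So these two vectors satisfy the defining relations of $\gamma,\beta$, and inserting them in \eqref{eq:sl2} gives the transformed currents.
These are identities with integer coefficients.
In $\M(0,b)$ they are polynomial in $s$, since $\gamma^p=0$, and we may set $s=1$.
The image of the resulting homomorphism contains $\gamma$ and all the currents, so it is surjective.
Now apply Lemma \ref{lem:implement}(1), noting that the image of $\gamma^p$ is $0$.

For (3), the vector $(\beta^{p-1})_{(-1)}\omega_\chi(h)$ equals $-2b^p\gamma$ plus a polynomial in $\beta,\beta'$ over $K$.
\end{proof}

The following proposition is the central computation of the paper.

\begin{prop}\label{prop:key}
Let $a\in K$, put $u=ab^p$, and suppose that $a'=(\chi_i+u)a$.
Then the map $\beta\mapsto\beta$, $\gamma\mapsto\gamma+a\beta^{p-1}$ makes
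\begin{align*}
 \bigl(c+ab^{p-1}-\Car(a),\ b,\ \chi+u\al_i\bigr)
\end{align*}
a $1$-twist of $(c,b,\chi)$.
\end{prop}

\begin{proof}
Put $A=a\beta^{p-1}$ and $\wt\gamma=\gamma+A$.
We have $A_{(0)}\gamma=-a\beta^{p-2}=-\gamma_{(0)}A$, and the higher products vanish.
So $\beta,\wt\gamma$ satisfy the relations of $\beta,\gamma$, and they generate $\M(c,b)$.
Wick's formula and the relation $\beta^p=b^p$ give
\begin{align*}
 \wt\gamma_{(-1)}\beta&=\gamma\beta+u,\\
 \wt\gamma_{(-1)}^{\,2}\beta&=\gamma^2\beta+2u\gamma+uA-(a\beta^{p-2})'\beta\\
 &=\gamma^2\beta+2u\gamma+uA-a'\beta^{p-1}+2a\beta^{p-2}\beta',\\
 \wt\gamma'&=\gamma'+a'\beta^{p-1}-a\beta^{p-2}\beta'.
\end{align*}
Therefore
\begin{align*}
 -2\wt\gamma_{(-1)}\beta+(\chi_i+2u)&=\omega_\chi(h),\\
 -\wt\gamma_{(-1)}^{\,2}\beta-2\wt\gamma'+(\chi_i+2u)\wt\gamma
 &=\omega_\chi(f)+\bigl((\chi_i+u)a-a'\bigr)\beta^{p-1}=\omega_\chi(f).
\end{align*}

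It remains to find the image of $\gamma^p$.
The operator $A_{(-1)}$ and its iterated brackets with $\gamma_{(-1)}$ involve only modes of $\beta$, so they commute with one another.
Hence Jacobson's formula reduces to
\begin{align*}
 \wt\gamma_{(-1)}^{\,p}=\gamma_{(-1)}^p+A_{(-1)}^p+(\ad\gamma_{(-1)})^{p-1}A_{(-1)}.
\end{align*}
Since $[\gamma_{(-1)},\beta(z)]=-z^{-1}$, the last summand is the constant term of $(p-1)!\,z^{1-p}a(t+z)$, which is $-\Car(a)^p$.
Thus $\wt\gamma_{(-1)}^{\,p}\vac=(c+ab^{p-1}-\Car(a))^p$.
\end{proof}

\begin{rem}
Over $\Z$, the field $a\beta^{p-1}$ is the bracket of $\frac1p\Res_z a(z)\beta(z)^p$ with $\gamma$.
For $b=0$ this is a screening operator of the second kind (see \cite[Chapter 7]{Fr}), divided by $p$.
There is a quantum form of this device, in which a product of Drinfeld currents that vanishes at a root of unity is divided by a quantum integer to account for Lusztig's divided powers; see \cite[Section 3]{Ko}.
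\end{rem}

If $\psi_i\ne0$, then $\partial+\chi_i$ is invertible on $K$ by \eqref{eq:katz}.
Let $y$ be the solution of $y'+\chi_iy=-1$, and define
\begin{align}\label{eq:star}
 s_i*\chi=\chi+u\al_i,\qquad u=1/y=-\chi_i-y'/y.
\end{align}
Then $u'=\chi_iu+u^2$.
This Riccati equation says that $\exp(-u\check e_i)$ conjugates $\nabla_\chi$ into $\nabla_{s_i*\chi}$, as in the reproduction of Miura opers \cite{MV}.
By \eqref{eq:star}, passing from $\chi$ to $s_i*\chi$ replaces $\psi$ with $s_i\psi$.
If $\psi_i=0$, we put $s_i*\chi=\chi$.
Fix a representative $\dot s_i\in L(\kk)$ of $s_i$.

\begin{prop}\label{prop:rank1}
\begin{enumerate}
\item If $\psi_i\ne0$, then $(0,0,\chi)$ is full, and $(0,0,s_i*\chi)$ is an $\dot s_i$-twist of it.
\item If $\psi_i=0$ and $H(\chi_i)\ne0$, then $(0,0,\chi)$ is full, and it is a $g$-twist of itself for every $g\in L(K)$.
\item If $\psi_i=0$ and $H(\chi_i)=0$, write $\chi_i=\tau'/\tau$. Then for each $a\in\tau K^p$ there is a derivation $D_a$ of $\M(0,0)$ with $D_a\beta=0$ and $D_a\gamma=a\beta^{p-1}$, and it kills the image of $\omega_\chi$.
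\end{enumerate}
\end{prop}

\begin{proof}
(1) An $\exp(f)$-twist of $(0,0,\chi)$ is $(0,b,\chi)$ with $b=-\psi_i\ne0$, and this datum is full.
Proposition \ref{prop:key} with $a=u/b^p$, followed by Lemma \ref{lem:easy}(1), twists it into $(0,b,s_i*\chi)$.
Passing to the normal form by Lemma \ref{lem:easy}(2), we reach $(0,0,s_i*\chi)$.
The total twisting element $g$ satisfies $g^{-1}\psi g=s_i\psi$, so it lies in $\dot s_iT(K)$.
A further twist by $T(K)$ makes it equal to $\dot s_i$.

(2) Write $\chi_i=\tau'/\tau$. By \eqref{eq:H}, there is $a\in\tau K^p$ with $\Car(a)=1$.
For $s\in K$, Lemma \ref{lem:easy}(1) and Proposition \ref{prop:key} show that
\begin{align*}
 \varphi_s:\ \beta\mapsto\beta,\qquad\gamma\mapsto\gamma+s+s^pa\beta^{p-1}
\end{align*}
is an automorphism of $\M(0,0)$ with $\varphi_s\circ\omega_\chi=\omega_\chi\circ\Ad_{\exp(se)}$.
Since $\eta$ is central, Lemma \ref{lem:easy}(2) gives $\wt b=0$.
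This proves the assertion on twists, because $L(K)$ is generated by the $\exp(se)$ and $(B^-\cap L)(K)$.

For fullness, let $s\in\kk$ and write
\begin{align*}
 X(s)=\omega_\chi\bigl((f+sh-s^2e)_{(-1)}^{\,p-1}\vac\bigr)=\sum_{j=0}^{2p-2}X_js^j.
\end{align*}
The vector $X_j$ has $T$-weight $(j-p+1)\al_i$, and $X_{2p-2}=\beta^{p-1}$.
At level $-2$ we have $e_{(1)}f_{(-1)}^m\vac=-m(m+1)f_{(-1)}^{m-1}\vac$, and $e_{(n)}f_{(-1)}^m\vac=0$ for $n\ge2$.
Taking $m=p-1$ and conjugating by $\exp(se)$, we get $\beta_{(n)}X(s)=0$ for $n\ge1$.
Also $\beta_{(0)}X(s)=dX/ds$.

It follows that $X_{p-1}$ is killed by all $\beta_{(n)}$ with $n\ge0$, so it contains no $\gamma$-variable.
Having weight $0$, it lies in $K$.
Likewise $X_{p-2}+X_{p-1}\gamma$ contains no $\gamma$-variable and has weight $-\al_i$, so
\begin{align*}
 X_{p-2}=-X_{p-1}\gamma.
\end{align*}
Finally, $\varphi_sX(r)=X(r+s)$ for $r,s\in\kk$.
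So the coefficient of $s^p$ in $\varphi_sX_{p-2}$ is $\binom{2p-2}{p-2}X_{2p-2}=\beta^{p-1}\ne0$.
Hence $X_{p-2}\ne0$, and $\gamma$ lies in the image of $\omega_\chi$.

(3) Now $\Car$ vanishes on $\tau K^p$.
By Proposition \ref{prop:key}, for each $s\in\kk$ the map $\gamma\mapsto\gamma+sa\beta^{p-1}$ defines an automorphism of $\M(0,0)$ that fixes the image of $\omega_\chi$ pointwise.
On each vector it depends polynomially on $s$, and we let $D_a$ be the coefficient of $s$.
\end{proof}

\subsection{Arbitrary rank}

We return to $G$. If $d\in T(K)$ fixes $\eta$, then $\sigma_d$ is an automorphism of $\M(0,b)$.

\begin{prop}\label{prop:twist}
Every datum has an $N(K)$-twist with $c=0$ and the same $\chi$. For a datum $(b,\chi)$, the following hold.
\begin{enumerate}
\item For each $g\in B^-(K)$ it has a $g$-twist $(\wt b,\chi)$.
\item If $b_i=\psi_i=0$ and $H(\chi_i)\ne0$, it has a $g$-twist $(\wt b,\chi)$ for each $g\in L_{\{i\}}(K)$.
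\item If $b_i=0$, and $\psi_i\ne0$ or $H(\chi_i)\ne0$, it has an $\dot s_i$-twist $(\wt b,s_i*\chi)$.
The isomorphism $\varphi$ can be chosen so that $\varphi^{-1}\sigma_d\varphi=\sigma_{s_i(d)}$ for all $d\in T(K)$ fixing $\eta$.
\end{enumerate}
The twists in {\rm (1)--(3)} preserve each of the conditions {\rm (a), (b), (c)} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Use Theorem \ref{thm:FF} with $J=\{i\}$.
If $\varphi_1$ realizes a $g$-twist of the rank one factor, then $\varphi=\sigma_g\ot\varphi_1$ realizes a $g$-twist of the whole datum.
For $g=\exp(ae_i)$ and $\varphi_1$ as in Lemma \ref{lem:easy}(1), it acts on functions on $N$ by right translation.
So it replaces the point $c\in N(K)$ with $cg$.
The simple root subgroups generate $N(K)$, and the first assertion follows.

The group $B^-(K)$ is generated by $T(K)$ and the $\exp(Kf_i)$, so Lemma \ref{lem:easy}(2) gives (1).
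Proposition \ref{prop:rank1} gives (2) and the twist in (3).
In the factorization, $\sigma_d$ becomes $\sigma_d\ot\sigma_d$, as one sees on functions and on the currents of $\n$.
The identity in (3) is clear on the first factor.
On the second factor, both sides induce $\Ad_{s_i(d)}$ on the currents, and the currents generate by fullness.
The invariance of (c) follows from Remark \ref{rem:regular}, since $\nabla_\chi$ and $\nabla_{s_i*\chi}$ are conjugate.
\end{proof}

We call $(b,\chi)$ \emph{standard} if $\Phi_\psi=\Phi_J$ for some $J\subset I$ and $b_\al=0$ for $\al\notin\Phi_J$.

\begin{coro}\label{coro:standard}
It suffices to prove Theorem \ref{thm:main} for standard data.
\end{coro}

\begin{proof}
By Proposition \ref{prop:twist}(1) we may keep $\eta$ in normal form.
Since $\Phi_\psi$ is a Levi subsystem, some $w\Phi_\psi$ has the form $\Phi_J$.
Take $w$ of minimal length. If $w\ne1$, write $w=w_1s_i$ with $w_1$ shorter.
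Then $\al_i\notin\Phi_\psi$ by minimality, so $\psi_i\ne0$ and $b_i=0$.
Apply Proposition \ref{prop:twist}(3) and use induction on the length.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A submodule of $W(b,\chi)$ is stable under the modes of every vector in the image of $\omega_\chi$.
So (b) implies (a) by Lemma \ref{lem:SvN}.
We first show that (a) implies (c).
We then give two tests for irreducibility, and use them to show that (c) implies (b).

\subsection{The reducible case}\label{subsec:red}

\begin{prop}\label{prop:red}
If a standard datum $(b,\chi)$ does not satisfy {\rm (c)}, then $W(b,\chi)$ is reducible.
\end{prop}

\begin{proof}
By Remark \ref{rem:regular}, there is a path $i_0,\dots,i_l$ in the Dynkin diagram of $J$ with $b_{i_0}=0$ and $H(\chi_{i_l})=0$.
Choose it as short as possible, so that $H(\chi_{i_k})\ne0$ for $k<l$.
Put $K'=K$ if $\g$ is simply-laced, and $K'=\kk((t^{1/6}))$ otherwise.

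Suppose that $k<l$ and $b_{i_k}=0$.
By Proposition \ref{prop:twist}(2), we may twist by any element $g$ of the $SL_2$ attached to $i_k$ without changing $\chi$.
The new value of $b_{i_{k+1}}$ is $(\eta\,|\,ge_{i_{k+1}}g^{-1})$.
Since $e_{i_{k+1}}$ is a lowest weight vector for this $SL_2$, that value is a binary form in the second column of $g$, of degree $-\al_{i_{k+1}}(h_{i_k})\in\{1,2,3\}$.
The degree exceeds $1$ for at most one $k$.
In that case $p>3$, so a quadratic or cubic form over $K$ has a nontrivial zero over $K'$.
Thus successive twists over $K'$ achieve $b_{i_l}=0$.

Now apply Proposition \ref{prop:rank1}(3) to the rank one factor at $i_l$, and transport the result back.
We get derivations $D_a$ $(a\in\tau K'^p)$ of $\M(0,b)\ot_KK'$ that kill the image of $\omega_\chi$, with $D_\tau\ne0$.
Choose $X\in\M(0,b)$ with $D_\tau X\ne0$.
The vector $D_aX$ depends linearly on finitely many Hasse derivatives of $a$.
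So for large $n$ we have $D_{v\tau}X=vD_\tau X$ for all $v\in K'^{p^n}$.
These elements $v$ span $K'$ over $K$, so $vD_\tau X$ has nonzero trace for one of them.
The sum of the Galois conjugates of $D_{v\tau}$ then restricts to a nonzero derivation of $\M(0,b)$ that kills the image of $\omega_\chi$.

By Lemma \ref{lem:implement}(3), the module $W(b,\chi)$ has a non-scalar endomorphism.
Its dimension is countable and $\kk$ is uncountable, so it is reducible by Schur's lemma.
\end{proof}

\subsection{Leading terms}

Identify $\M(0,b)$ with $F\ot K$ by \eqref{eq:shift}.
If $X\in F$ has conformal weight $n$, we give $X\ot t^j$ the degree $n-j$.
Each nonzero vector of $F\ot K$ has a component of highest degree, which we call its \emph{leading term}.

\begin{lem}\label{lem:leading}
Suppose that $t^{\pm1}$ and the leading terms of the vectors in the image of $\omega_\chi$ generate a vertex algebra containing all $\beta_\al$ and $\gamma_\al$.
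Then $W(b,\chi)$ is irreducible.
\end{lem}

\begin{proof}
Let $Z$ be a nonzero submodule, and let $\operatorname{gr}Z\subset F$ be the span of the components of highest conformal weight of its vectors.
This space is stable under the modes of all the leading terms, and hence under those of $\beta_\al$ and $\gamma_\al$.
So $\operatorname{gr}Z=F$. Conformal weights are bounded below, and therefore $Z=F$.
\end{proof}

\begin{prop}\label{prop:whittaker}
Let $(b,\chi)$ be a datum for $\lv_J$ with $\psi_i=0$ and $b_i\ne0$ for all $i\in J$.
Then its baby Wakimoto module is irreducible over $\wh\lv_J$.
\end{prop}

\begin{proof}
Put $\n_J=\n\cap\lv_J$, and let $f\in\sum_{i\in J}\kk f_i$ satisfy $(f|e_i)=1$ for $i\in J$.
Under our assumption on $p$, the map $\ad f$ is injective on $\n_J$ \cite{Sp}.
Dually, it maps the part of $\lv_J$ of height $-j$ onto that of height $-j-1$, for $j\ge1$.
So for any integer $m$, a twist by $(B^-\cap L_J)(K)$ arranges that $\eta=\psi+t^{-m}f$.

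By \eqref{eq:omega} and \eqref{eq:shift}, for $x\in\lv_J$ we then have
\begin{align*}
 \omega_\chi(x)=x^0+\chi(\ell_x(\gamma))+t^{-m}\phi_x(\gamma),\qquad\phi_x(n)=(f\,|\,nxn^{-1}),
\end{align*}
where $x^0$ is the value of $\omega_\chi(x)$ for $b=0$ and $\chi=0$.
Take $m$ larger than $1$ and than the order of the pole of $\chi$.
Then each nonzero $t^{-m}\phi_x$ is a leading term.

If $x$ is homogeneous for the height grading, so is $\phi_x$, and its linear part is $y\mapsto([f,y]\,|\,x)$.
These linear forms span $\n_J^*$. So the $\phi_x$ generate the polynomial ring in the $\gamma_\al$.
For $x\in\n_J$, we have $\ell_x=0$ and $\phi_x$ is constant, so $x^0$ lies in the image of $\omega_\chi$.
These vectors and the $\gamma_\al$ generate the $\beta_\al$, and Lemma \ref{lem:leading} applies.
\end{proof}

\subsection{Translation operators}

Let $(b,\chi)$ be a datum and let $J\subset I$ be such that $b_\al=0$ for $\al\notin\Phi_J$.
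By Theorem \ref{thm:FF}(2),
\begin{align*}
 W(b,\chi)\cong F^J\ot W_J,
\end{align*}
where $W_J$ is a baby Wakimoto module for $\lv_J$.
Let $\mu$ be a cocharacter of $T$ such that $m_\al=\langle\al,\mu\rangle$ is zero on $\Phi_J$ and positive on $\Phi^+\setminus\Phi_J$.
Let $\Theta$ implement $\sigma_d$ for $d=t^{-\mu}$.
It acts on the first factor only, by
\begin{align*}
 \Theta\beta_{\al,j}\Theta^{-1}=\beta_{\al,j-m_\al},\qquad\Theta\gamma_{\al,j}\Theta^{-1}=\gamma_{\al,j+m_\al}.
\end{align*}
It normalizes $\uu_J(K)$ and permutes the submodules of $W(b,\chi)$.
Put $v_n=\Theta^n\vac\in F^J$ for $n\in\Z$.

\begin{lem}\label{lem:translation}
Suppose that $W_J$ is irreducible.
\begin{enumerate}
\item If $n<n'$, then $v_{n'}\in\U(\uu_J(K))v_n$.
\item For every nonzero submodule $Z$ of $W(b,\chi)$ and every $x\in W(b,\chi)$, we have $\Theta^nx\in Z$ for all large $n$.
\end{enumerate}
\end{lem}

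\begin{proof}
Let $F^{(n)}\subset F^J$ be the joint kernel of the $\gamma_{\al,j}$ with $j>nm_\al$.
These spaces increase with $n$ and exhaust $F^J$, and $F^{(n)}=\Theta^nF^{(0)}$.

The space $F^{(0)}$ consists of the truncated polynomials in the $\gamma_{\al,j}$ with $j\le0$.
Its $\mu$-weights are nonpositive, and its zero weight space is $\kk\vac$.
The Lie algebra $\uu_J[[t]]$ preserves $F^{(0)}$ and raises $\mu$-weights.
So each nonzero vector of $F^{(0)}\ot W_J$ generates a nonzero $\uu_J[[t]]$-invariant vector.
By \eqref{eq:omega} and descending induction on the height of $\al$, an invariant vector is killed by all $\beta_{\al,j}$ with $j\ge0$.
It therefore lies in $\vac\ot W_J$.

We conjugate this statement by powers of $\Theta$. Since $v_n\in F^{(n')}$, we obtain (1), in the form
\begin{align}\label{eq:A}
 v_{n'}=Av_n,\qquad A\in\U\bigl(\Theta^{n'}\uu_J[[t]]\Theta^{-n'}\bigr)\ \text{ homogeneous for }\mu.
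\end{align}
We also find that the space
\begin{align*}
 Z_\infty=\{y\in W_J\mid v_n\ot y\in Z\text{ for all large }n\}
\end{align*}
is nonzero.

We claim that $Z_\infty$ is a submodule of $W_J$.
An element $\xi\in\wh\lv_J$ acts on $F^J\ot W_J$ as $Q\ot1+1\ot\xi$, where $Q$ preserves $\mu$-weights.
Let $v_n\ot y\in Z$, and choose $n'>n$ with $Qv_n\in F^{(n')}$.
With $A$ as in \eqref{eq:A}, the vector $AQv_n$ lies in $F^{(n')}$ and has the $\mu$-weight of $v_{n'}$.
So it equals $rv_{n'}$ for some $r\in\kk$.
Then $v_{n'}\ot(ry+\xi y)\in Z$, and the claim follows. Hence $Z_\infty=W_J$.

Next, let $R=\sum_n\U(\uu_J(K))v_n$, a subspace of $F^J$ graded by conformal weight.
Introduce a second grading, in which the modes of $\beta$ have degree $1$ and those of $\gamma$ have degree $-1$.
Then $e_\al t^j$ acts as $\beta_{\al,j}$ plus terms of lower degree.
So the span of the top components of the vectors of $R$ contains every $v_n$ and is stable under every $\beta_{\al,j}$.
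Each vector of $F^J$ is obtained from some $v_n$ with $n\ll0$ by a polynomial in the $\beta_{\al,j}$, so this span is $F^J$.
As conformal weight spaces are finite-dimensional, $R=F^J$.

Thus $x$ lies in a finite sum of spaces $\U(\uu_J(K))(v_{n_0}\ot y)$.
The operator $\Theta^n$ maps such a space to $\U(\uu_J(K))(v_{n_0+n}\ot y)$, which lies in $Z$ for large $n$.
\end{proof}

\subsection{The irreducible case}

Let $(b,\chi)$ be a standard datum satisfying (c).
By Remark \ref{rem:regular}, there are disjoint sets $J_1,J_2\subset I$, not joined by any edge, with
\begin{align}\label{eq:good}
 \Phi_\psi=\Phi_{J_1}\sqcup\Phi_{J_2},\qquad H(\chi_i)\ne0\ \ (i\in J_1),\qquad b_i\ne0\ \ (i\in J_2).
\end{align}

\begin{prop}\label{prop:special}
If in addition $b_\al=0$ for $\al\in\Phi_{J_1}^+$, then $W(b,\chi)$ is irreducible.
\end{prop}

\begin{proof}
By Proposition \ref{prop:whittaker}, Lemma \ref{lem:translation} applies with $J=J_2$. Fix $\mu$ and $\Theta$ as there.
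Let $w=s_{i_l}\cdots s_{i_1}$ be a reduced expression of the Weyl group element whose set of inversions is $\Phi^+\setminus\Phi_{J_2}$.

We claim that Proposition \ref{prop:twist}(3) can be applied successively for $i_1,\dots,i_l$.
At the $k$-th step, the root $\al_{i_k}$ is the image of a root $\delta\in\Phi^+\setminus\Phi_{J_2}$ under the preceding reflections.
So the current value of $b_{i_k}$ is zero.
If the current value of $\psi_{i_k}$ is also zero, then $\delta\in\Phi_{J_1}$.
In that case $\al_{i_k}$ is a simple root of a component on which the current $p$-curvature is regular, so $H(\chi_{i_k})\ne0$ by Remark \ref{rem:regular}.
This proves the claim.

The element $w$ maps the simple roots of $J_2$ onto those of a set $\wt J\subset I$.
The final datum has $\wt b$ supported on $\Phi_{\wt J}$, with $\wt b_i\ne0$ and $\wt\psi_i=0$ for $i\in\wt J$.
So Lemma \ref{lem:translation} applies to it, with the cocharacter $-w\mu$.
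By Proposition \ref{prop:twist}(3) and Lemma \ref{lem:implement}(2), its translation operator corresponds to a scalar multiple of $\Theta^{-1}$.
Hence, for each nonzero submodule $Z$ and each $x\in W(b,\chi)$,
\begin{align}\label{eq:both}
 \Theta^nx\in Z\quad\text{and}\quad\Theta^{-n}x\in Z\qquad\text{for all large }n.
\end{align}

Let $v$ be a nonzero vector of $\vac\ot W_{J_2}$, and let $Z_0$ be the submodule that it generates.
Then $\Theta Z_0\subset Z_0$ by Lemma \ref{lem:translation}(1).
By \eqref{eq:both}, every $x$ lies in some $\Theta^nZ_0$ with $n\ge0$, so $Z_0=W(b,\chi)$.
By \eqref{eq:both} again, a nonzero submodule contains some $\Theta^nv$.
It then contains $\Theta^nZ_0=W(b,\chi)$.
\end{proof}

To pass from irreducibility to fullness, we enlarge the ground field.
Let $\overline K$ be an algebraic closure of $K$.
Taylor expansion $a\mapsto a(t+z)$ embeds $K$ in $\overline K((z))$ and commutes with the derivations.
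It takes $(b,\chi)$ to a datum $(b^\sharp,\chi^\sharp)$ over the ground field $\overline K$.
Being standard and satisfying \eqref{eq:good} are conditions on the vanishing of differential polynomials in $b$ and $\chi$, by \eqref{eq:katz}.
So they pass to $(b^\sharp,\chi^\sharp)$, as does the hypothesis of Proposition \ref{prop:special}.

\begin{lem}\label{lem:taylor}
If $W(b^\sharp,\chi^\sharp)$ is irreducible, then $(b,\chi)$ is full.
\end{lem}

\begin{proof}
The module $W(b^\sharp,\chi^\sharp)$ is $\M(0,b)\ot_K\overline K$, on which $\wh\g$ acts by the modes of the vectors $\omega_\chi(x)$.
The submodule generated by $\vac$ is the $\overline K$-span of the image of $\omega_\chi$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
By Corollary \ref{coro:standard} and Proposition \ref{prop:red}, it remains to show that a standard datum satisfying \eqref{eq:good} is full.
Write $b=b^{(1)}+b^{(2)}$ with $b^{(k)}$ supported on $\Phi_{J_k}$.
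By Proposition \ref{prop:special} and Lemma \ref{lem:taylor}, the datum $(b^{(2)},\chi)$ is full.
So we can choose finitely many vectors $P\in V(\g)\ot K$ whose images in $F\ot K$, for this datum, are the generators $\beta_\al$ and $\gamma_\al$.

For the datum $(b^{(1)}+b^{(2)},\chi)$, the image of each $P$ is the same generator plus an error term.
The error has bounded conformal weight.
Its coefficients are polynomials over $K$, without constant term, in finitely many Hasse derivatives of the $b^{(1)}_\al$.

Twist by the element of $T(K)$ on which $\al_i$ equals $t^m$ for $i\in J_1$ and $1$ otherwise.
This leaves $\chi$ and $b^{(2)}$ unchanged, and multiplies each $b^{(1)}_\al$ by a positive power of $t^m$.
For large $m$ all the errors have negative degree.
The $\beta_\al$ and $\gamma_\al$ are then leading terms, and $W(b,\chi)$ is irreducible by Lemma \ref{lem:leading}.

The same argument applies to $(b^\sharp,\chi^\sharp)$. So $(b,\chi)$ is full by Lemma \ref{lem:taylor}.
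\end{proof}

\begin{rem}
For $\g=\mathfrak{sl}_2$, the theorem says that $W(b,\chi)$ is reducible exactly when $\eta=0$ and $\check\eta=0$.
That is, the module is restricted and its Miura oper is dormant in the sense of \cite{Wb}.
By \eqref{eq:H}, this means that $b=0$ and $\chi(h)=\tau'/\tau$ with $\tau\,dt$ exact.
\end{rem}

\section{Highest weight modules}\label{sec:hw}

We end with the graded case.
For $\lambda\in\h^*$, the module $W(0,\lambda/t)$ is graded by the affine root lattice, and $\vac$ is a highest weight vector of critical level and $\h$-weight $\lambda$.
Let $L(\lambda)$ be the irreducible graded module with this highest weight.
We normalize characters so that the highest weight vector contributes $1$, and we define $\rho\in\h^*$ by $\rho(h_i)=1$.

\begin{thm}\label{thm:hw}
The module $W(0,\lambda/t)$ is irreducible if and only if
\begin{align}\label{eq:cond}
 (\lambda+\rho)(h_\al)\notin\mathbb F_p^\times\qquad\text{for all }\al\in\Phi.
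\end{align}
Equivalently, \eqref{eq:cond} is necessary and sufficient for the formula
\begin{align*}
 \operatorname{ch}L(\lambda)=\prod_{\al\in\wh\Phi^+_{\rm re}}\frac{1-e^{-p\al}}{1-e^{-\al}}.
\end{align*}
\end{thm}

\begin{proof}
For $\chi=\lambda/t$ we have $\Phi_\psi=\{\al\mid\lambda(h_\al)\in\mathbb F_p\}$.
Put $\lambda_i=\lambda(h_i)$.
If $\lambda_i\notin\mathbb F_p$, then $y=-t/(\lambda_i+1)$ in \eqref{eq:star}, so
\begin{align*}
 s_i*\chi=\bigl(s_i(\lambda+\rho)-\rho\bigr)/t.
\end{align*}
Condition \eqref{eq:cond} is invariant under this action.
As in Corollary \ref{coro:standard}, we may therefore assume that $\Phi_\psi=\Phi_J$.

Since $b=0$, the element $\eta$ is regular on no component.
So by Theorem \ref{thm:main}, the module is irreducible if and only if
\begin{align*}
 H(\lambda_i/t)=\lambda_i(\lambda_i-1)\cdots(\lambda_i-p+2)\,t^{1-p}
\end{align*}
is nonzero for all $i\in J$.
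This says that $\lambda_i=-1$ for $i\in J$, which is \eqref{eq:cond}.

The displayed product is the character of $F$, and $L(\lambda)$ is a subquotient of $W(0,\lambda/t)$.
So the formula holds when the module is irreducible.
Conversely, if the formula holds, then $W(0,\lambda/t)=L(\lambda)$.
A nonzero submodule contains a nonzero vector killed by all positive root vectors, and the homogeneous components of that vector are multiples of $\vac$.
Hence the module is irreducible.
\end{proof}

For $\lambda=-\rho$, Theorem \ref{thm:hw} is Mathieu's formula \eqref{eq:mathieu}, in the range of characteristics considered here.

\end{document}
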